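\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand\cC{{\mathcal C}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\bC{{\mathbb C}}
\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\ve{\varepsilon}
\newcommand\Var{\Sigma^2}
\newcommand{\Leb}{{\mathfrak m}}

\begin{document}

\title[A short proof of the quenched CLT]{A short proof of the quenched CLT for random toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the quenched Central Limit Theorem (CLT) of Ayyer, Liverani and Stenlund for random products of positive matrices acting on the two-torus. The proof includes the analyticity of the variance and the criterion for its positivity. It rests on a single estimate for the correlation of two functions, obtained by one integration by parts. This estimate yields a scalar recursion for the characteristic function along every sequence of maps, and the randomness is then handled by the strong law of large numbers for i.i.d.\@ variables.
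\end{abstract}
\maketitle

\section{Introduction}
When a chaotic system evolves in a frozen random environment, one would like to know its statistics in the environment actually given, and not only on average. A basic model is a sequence of hyperbolic automorphisms of the two-torus, drawn independently from two matrices with positive entries. Ayyer, Liverani and Stenlund \cite{ALS} introduced it as a first step toward the random Lorentz gas. They proved that, for almost every sequence, the Birkhoff sums of a smooth observable satisfy the CLT. They also showed that the variance is nonrandom, is analytic in the parameter of the Bernoulli measure, and vanishes only for coboundaries. Their proof uses a spectral gap on an anisotropic Banach space, perturbation theory, an auxiliary system on the four-torus, a large deviation bound and a Borel--Cantelli argument.

Several other routes to such theorems are known; an early one is due to Bakhtin \cite{Ba}. The closest to ours is that of Conze, Le Borgne and Roger \cite{CLR1, CLR2}, who also work with Fourier series. They approximate the observable by trigonometric polynomials of growing degree and cut the sum into growing blocks separated by gaps. They then exclude resonances among any number of blocks, in order to apply the method of multiplicative systems of Koml\'os. There are also general frameworks based on cocycles of transfer operators \cite{DFGV}, complex cones \cite{DL}, Stein's method \cite{He, HS}, and mixing of all orders \cite{Au, BG}. These works give results that we do not pursue, such as rates of convergence, rougher observables and nonlinear maps.

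In this paper we prove the whole theorem of \cite{ALS} from one estimate on pair correlations. Let $M_n$ be the product of the first $n$ matrices and $S_n$ the Birkhoff sum. The gradient of $e^{i\ve S_n}$ is at most of order $|\ve|\,\|M_n\|$, while a function composed with $M_n$ oscillates at frequencies at least of order $\|M_n\|$. Their correlation is therefore $\cO(\ve)$, \emph{even with no time gap between them}. Hence adjacent blocks of a fixed length $L$ behave as if they were independent, up to an error $\cO(\ve^2)$ per block in the characteristic function. For $N$ steps and $\ve=\lambda N^{-1/2}$ the total error is $\cO(\lambda^2/L)$, and it only remains to let $L\to\infty$. No spectral theory, multiple correlations, approximation of the observable or ergodic theorem is needed.

The ingredients have precedents. Lemma~\ref{lem:frequency} is a variant of a bound of Ayyer and Stenlund \cite{AS}, who follow a frequency from the contracting cone to the expanding one. We need the norm of the product in place of their exponential rate; comparisons with the norm also appear in \cite{CLR1}. Adjacent blocks whose length is sent to infinity last were used by Newman \cite{Ne} for associated variables. Adding one block at a time is Lindeberg's method; see \cite{BDLR} for dependent variables, and \cite{LP} for CLTs derived from decorrelation estimates in dynamics. For the degenerate case we combine a weak limit, as in \cite{ALS}, with the variance formula of Gordin and Lif\v{s}ic \cite{GL} and a classical Fourier argument for the cohomological equation (cf.\@ \cite{Li, Ve}). Our contribution is the observation that the estimate without gaps holds here and suffices.

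Section~\ref{sec:results} describes the model and states the theorem. Section~\ref{sec:mixing} proves the correlation estimate, Section~\ref{sec:average} deals with the variance, and Section~\ref{sec:quenched} with the CLT. Apart from basic Fourier and functional analysis, we use only the strong law of large numbers and L\'evy's continuity theorem.

\begin{conv}
The letter $C$ denotes constants that depend only on the two matrices and on the observable $f$, and may change from line to line. Constants written $C_L$ may depend on the block length $L$ as well. No constant depends on the sequence of maps.
\end{conv}

\section{The model and the results}\label{sec:results}
Let $A_0,A_1\in SL(2,\bZ)$ have positive entries.\footnote{These are exactly the hyperbolic matrices in $SL(2,\bZ)$ with nonnegative entries, that is, the matrices of \cite{ALS}. Indeed, let $a,d$ be the diagonal entries and $b,c$ the others. If $bc=0$, then $a=d=1$ and the trace is $2$. Otherwise $ad\geq 2$, all the entries are positive and the trace is at least $3$.} The maps $T_ix=A_ix \bmod 1$ preserve the normalized Lebesgue measure $\Leb$ on $\bT^2=\bR^2/\bZ^2$. Given $\wp\in[0,1]$, put $p_0=\wp$ and $p_1=1-\wp$, and call $T_i$ \emph{admissible} if $p_i>0$. Let $\bP_\wp$ be the Bernoulli measure with weights $p_0,p_1$ on the sequences $\omega=(\omega_1,\omega_2,\dots)$ of zeros and ones. We write $\bE_\wp$ for its expectation and $\tau$ for the shift. The products
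\[
M_n=M_n(\omega):=A_{\omega_n}\cdots A_{\omega_1},\qquad M_0:=I,
\]
which we also regard as maps of $\bT^2$, satisfy
\begin{equation}\label{eq:cocycle}
M_{n+d}(\omega)=M_d(\tau^n\omega)M_n(\omega).
\end{equation}
For a real observable $f$ we consider the sums
\[
S_N=S_N(\omega):=\sum_{n=0}^{N-1}f\circ M_n .
\]
The Markov operator $Q_\wp h:=p_0\,h\circ T_0+p_1\,h\circ T_1$ satisfies $Q_\wp^nf=\bE_\wp(f\circ M_n)$.

\begin{thmm}\label{thm:main}
Let $f\in\cC^3(\bT^2,\bR)$ with $\Leb(f)=0$. For each $\wp\in[0,1]$ the series
\begin{equation}\label{eq:variance}
\Var_\wp:=\Leb(f^2)+2\sum_{n=1}^\infty\Leb(f\,Q_\wp^nf)
\end{equation}
converges to a nonnegative number, and the following hold.
\begin{enumerate}[(a)]
\item For $\bP_\wp$-almost every $\omega$,\footnote{The arrow denotes convergence in distribution, and $\cN(0,0)$ is the point mass at zero.}
\[
N^{-\frac12}S_N(\omega)\Rightarrow\cN(0,\Var_\wp)\quad\text{under }\Leb.
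\]
\item The function $\wp\mapsto\Var_\wp$ is analytic on $[0,1]$.
\item $\Var_\wp=0$ if and only if there is a continuous function $g$ such that $f=g-g\circ T_i$ for every admissible $T_i$.
\end{enumerate}
\end{thmm}

\begin{rem}\label{rem:normal}
The proof identifies a set of full measure that works for all $f$ at once. Call $\omega$ \emph{$\wp$-normal} if, for every $L\geq1$, each word $w\in\{0,1\}^L$ occurs among the blocks $(\omega_{jL+1},\dots,\omega_{jL+L})$, $j\geq0$, with asymptotic frequency $p_{w_1}\cdots p_{w_L}$. The convergence in (a) holds for every $\wp$-normal sequence.
\end{rem}

The averaged CLT, which is an intermediate step in \cite{ALS}, is here a consequence: it suffices to integrate the characteristic functions in (a) over $\omega$.

\begin{cor}
Under $\bP_\wp\times\Leb$ we also have $N^{-\frac12}S_N\Rightarrow\cN(0,\Var_\wp)$.
\end{cor}

\section{Mixing properties of the sequences of maps}\label{sec:mixing}
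Throughout this section $\omega$ is arbitrary. For $u\in\bR^2$ let $|u|:=|u_1|+|u_2|$. For a matrix $P$ let $\|P\|$ be the sum of the absolute values of its entries. This norm is submultiplicative and invariant under transposition, and $\|I\|=2$.

Let $P=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in SL(2,\bZ)$ have nonnegative entries, so that $P^{-1}=\bigl(\begin{smallmatrix}d&-b\\-c&a\end{smallmatrix}\bigr)$. Then $P$ maps the cone $\{u_1u_2\geq0\}$ into itself and $P^{-1}$ maps the cone $\{u_1u_2\leq0\}$ into itself. There are no cancellations in either case:
\begin{equation}\label{eq:cones}
\begin{aligned}
|Pu|&=(a+c)|u_1|+(b+d)|u_2|&&\text{if }u_1u_2\geq0,\\
|P^{-1}u|&=(c+d)|u_1|+(a+b)|u_2|&&\text{if }u_1u_2\leq0.
\end{aligned}
\end{equation}
If $P$ is positive, all the coefficients on the right are at least $2$. Applying the first line to the columns of $M_n$ gives $\|M_{n+1}\|\geq2\|M_n\|$, hence
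\begin{equation}\label{eq:growth}
\|M_{n+d}\|\geq2^d\|M_n\|\qquad(n,d\geq0).
\end{equation}

\begin{lem}\label{lem:frequency}
For all $n\geq0$ and $k\in\bZ^2\setminus\{0\}$ we have $\|M_n\|\leq C\,|k|\,|M_n^Tk|$.
\end{lem}
\begin{proof}
Write $M_n^T=B_n\cdots B_1$ with $B_j\in\{A_0^T,A_1^T\}$, and follow the nonzero integer vectors $k^{(j)}:=B_j\cdots B_1k$, $0\leq j\leq n$. If the product of the two coordinates of $k^{(j)}$ is nonnegative, then it is positive for $k^{(j+1)}$. So this product is first negative, then zero at most once, then positive, where any of the three phases may be absent.

Let $r$ be the last index at which it is negative ($r=0$ if there is none), and $s$ the first at which it is positive ($s=n$ if there is none). Then $0\leq s-r\leq2$. Split
\[
M_n^T=P''RP',\qquad P':=B_r\cdots B_1,\quad R:=B_s\cdots B_{r+1},\quad P'':=B_n\cdots B_{s+1}.
\]
Either $P'=I$, or the coordinates of $k^{(r)}$ are nonzero integers of opposite signs, and then \eqref{eq:cones} gives $|k|=|(P')^{-1}k^{(r)}|\geq\|P'\|$. In both cases $\|P'\|\leq2|k|$. Likewise, either $P''=I$ or $|M_n^Tk|=|P''k^{(s)}|\geq\|P''\|$, so $\|P''\|\leq2|M_n^Tk|$. Finally $\|R\|\leq C$, since $R$ has at most two factors.
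\end{proof}

We write $\hat h(k)$ for the Fourier coefficients of $h$, and $\|\nabla G\|_\infty:=\max_j\|\partial_jG\|_\infty$.

\begin{lem}\label{lem:mixing}
For all $G\in\cC^1(\bT^2,\bC)$, $h\in\cC^3(\bT^2,\bR)$ and $n\geq0$,
\[
\bigl|\Leb(G\cdot h\circ M_n)-\Leb(G)\Leb(h)\bigr|\leq C\,\frac{\|\nabla G\|_\infty}{\|M_n\|}\,\|h\|_{\cC^3}.
\]
\end{lem}
\begin{proof}
An integration by parts gives $|l|\,|\hat G(l)|\leq\|\nabla G\|_\infty$. Expanding $h$ in its Fourier series and using Lemma~\ref{lem:frequency}, we see that the left-hand side equals
\[
\Bigl|\sum_{k\neq0}\hat h(k)\,\hat G(-M_n^Tk)\Bigr|\leq C\,\frac{\|\nabla G\|_\infty}{\|M_n\|}\sum_{k\neq0}|k|\,|\hat h(k)|.
\]
By Cauchy--Schwarz and Parseval, the last sum is at most
\[
\Bigl(\sum_{k\neq0}|k|^{-4}\Bigr)^{\frac12}\Bigl(\sum_k|k|^6|\hat h(k)|^2\Bigr)^{\frac12}\leq C\|h\|_{\cC^3}.\qedhere
\]
\end{proof}

The next statement is all that the CLT requires of the dynamics. Note that $d=0$ is allowed.

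\begin{cor}\label{cor:key}
For all $h\in\cC^3(\bT^2,\bR)$, $\ve\in\bR$ and $n,d\geq0$,
\[
\bigl|\Leb(e^{i\ve S_n}\cdot h\circ M_{n+d})-\Leb(e^{i\ve S_n})\Leb(h)\bigr|\leq C\,|\ve|\,2^{-d}\,\|h\|_{\cC^3}.
\]
\end{cor}
\begin{proof}
By the chain rule and \eqref{eq:growth},
\[
\|\nabla e^{i\ve S_n}\|_\infty\leq C|\ve|\sum_{j<n}\|M_j\|\leq C|\ve|\,\|M_n\|\leq C|\ve|\,2^{-d}\|M_{n+d}\|.
\]
Now apply Lemma~\ref{lem:mixing} at time $n+d$.
\end{proof}

\section{Averaged variance}\label{sec:average}
Here we prove the assertions of Theorem~\ref{thm:main} that concern $\Var_\wp$. Set
\[
c_n:=\Leb(f\,Q_\wp^nf),\qquad V_N:=\bE_\wp\bigl(\Leb(S_N^2)\bigr).
\]

\begin{lem}\label{lem:variance}
The series \eqref{eq:variance} defines a holomorphic function of $\wp$ on a complex neighborhood of $[0,1]$. For $\wp\in[0,1]$ and $N\geq1$,
\begin{equation}\label{eq:VN}
|V_N-N\Var_\wp|\leq C.
\end{equation}
In particular $\Var_\wp=\lim_{N\to\infty}V_N/N\geq0$.
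\end{lem}
\begin{proof}
By Lemma~\ref{lem:mixing} and \eqref{eq:growth}, $|\Leb(f\cdot f\circ M_n)|\leq C2^{-n}$. Hence
\[
c_n=\sum_{\omega_1,\dots,\omega_n}p_{\omega_1}\cdots p_{\omega_n}\,\Leb(f\cdot f\circ M_n)
\]
is a polynomial in $\wp$ with $|c_n|\leq C2^{-n}(|\wp|+|1-\wp|)^n$ for all $\wp\in\bC$. The series therefore converges locally uniformly on $\{|\wp|+|1-\wp|<2\}$, an open set containing $[0,1]$.

Now let $\wp\in[0,1]$. By \eqref{eq:cocycle} and the invariance of $\Leb$ and $\bP_\wp$, we have $\bE_\wp\bigl(\Leb(f\circ M_j\cdot f\circ M_{j+n})\bigr)=c_n$ for all $j,n\geq0$. Thus $V_N=Nc_0+2\sum_{n=1}^{N-1}(N-n)c_n$, and $|V_N-N\Var_\wp|\leq2\sum_{n\geq1}n|c_n|\leq C$.
\end{proof}

\begin{lem}\label{lem:coboundary}
Statement (c) of Theorem~\ref{thm:main} holds.
\end{lem}
\begin{proof}
If $f=g-g\circ T_i$ for the admissible maps, with $g$ continuous, then $S_N=g-g\circ M_N$ almost surely. So $V_N$ is bounded and $\Var_\wp=0$.

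Conversely, let $\Var_\wp=0$ and put $g_N:=\bE_\wp(S_N)=\sum_{n<N}Q_\wp^nf$. By Jensen's inequality and \eqref{eq:VN}, $\Leb(g_N^2)\leq V_N\leq C$. By Lemma~\ref{lem:mixing} and \eqref{eq:growth}, $\Leb(Gg_N)$ converges for each smooth $G$. Hence $g_N$ converges weakly in $L^2(\Leb)$ to a real function $g$. Passing to the limit in $g_{N+1}=f+Q_\wp g_N$ gives $f=g-Q_\wp g$, and moreover $\Leb(fg)=\sum_{n\geq0}c_n$. Therefore
\[
0=\Var_\wp=\Leb\bigl(f(2g-f)\bigr)=\Leb(g^2)-\Leb\bigl((Q_\wp g)^2\bigr)=\sum_{i=0}^1p_i\,\Leb\bigl((g\circ T_i-Q_\wp g)^2\bigr).
\]
It follows that $g\circ T_i=Q_\wp g=g-f$ almost everywhere, for each admissible $T_i$.

It remains to see that $g$ has a continuous version. Fix an admissible $T_i$ and let $B:=A_i^T$, so that $\hat f(k)=\hat g(k)-\hat g(B^{-1}k)$. Let $k\neq0$. By \eqref{eq:cones}, $|B^nk|\geq2^n|k|$ if $k_1k_2\geq0$, and $|B^{-n}k|\geq2^n|k|$ if $k_1k_2<0$. Since $\hat g$ vanishes at infinity, telescoping gives, respectively,
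\[
\hat g(k)=-\sum_{n\geq1}\hat f(B^nk)\qquad\text{and}\qquad\hat g(k)=\sum_{n\geq0}\hat f(B^{-n}k).
\]
As $f\in\cC^3$, we have $|\hat f(l)|\leq C|l|^{-3}$, and so $|\hat g(k)|\leq C|k|^{-3}$ in both cases. This is summable over $\bZ^2\setminus\{0\}$. Hence $g$ can be taken continuous, and then the identities $f=g-g\circ T_i$ hold everywhere.
\end{proof}

\section{Quenched CLT}\label{sec:quenched}
Fix an integer $L\geq1$ and cut the sum into adjacent blocks of length $L$. By \eqref{eq:cocycle}, the $j$th block is
\[
Y_j:=\sum_{d=0}^{L-1}f\circ M_{jL+d}=h_j\circ M_{jL},\qquad\text{where }h_j:=S_L(\tau^{jL}\omega).
\]
The function $h_j$ is determined by $(\omega_{jL+1},\dots,\omega_{jL+L})$, so it ranges over a finite set and $\|h_j^2\|_{\cC^3}\leq C_L$. Let $v_j:=\Leb(h_j^2)$ be the variance of the block.

\begin{lem}\label{lem:blocks}
For every $\omega$, every $J\geq1$ and every $\ve\in[-1,1]$,
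\[
\Bigl|\Leb(e^{i\ve S_{JL}})-e^{-\frac12\ve^2(v_0+\dots+v_{J-1})}\Bigr|\leq J\bigl(C\ve^2+C_L|\ve|^3\bigr),
\]
where $C$ does not depend on $L$.
\end{lem}
\begin{proof}
Put $G_j:=e^{i\ve S_{jL}}$ and $\phi_j:=\Leb(G_j)$. Since $G_{j+1}=G_je^{i\ve Y_j}$ and $|Y_j|\leq L\|f\|_\infty$, Taylor's formula gives
\[
\Bigl|\phi_{j+1}-\phi_j-i\ve\,\Leb(G_jY_j)+\frac{\ve^2}2\,\Leb(G_jY_j^2)\Bigr|\leq C_L|\ve|^3.
\]
We use Corollary~\ref{cor:key} twice, with $n=jL$. Taking $h=f$, which has zero mean, and summing over $d<L$, we get
\[
|\Leb(G_jY_j)|\leq C|\ve|\sum_{d\geq0}2^{-d}\leq C|\ve|,
\]
uniformly in $L$. Taking $h=h_j^2$ and $d=0$, we get
\[
|\Leb(G_jY_j^2)-\phi_jv_j|\leq C_L|\ve|.
\]
Since $|\phi_j|\leq1$ and $|e^{-\frac12\ve^2v_j}-1+\frac12\ve^2v_j|\leq C_L\ve^4$, the three estimates combine into
\[
\bigl|\phi_{j+1}-e^{-\frac12\ve^2v_j}\phi_j\bigr|\leq C\ve^2+C_L|\ve|^3.
\]
Iterate this from $\phi_0=1$. The factors $e^{-\frac12\ve^2v_j}$ lie in $(0,1]$, so the errors at most add up.
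\end{proof}

We can now prove Theorem~\ref{thm:main}(a). Under $\bP_\wp$ the $v_j$ are bounded i.i.d.\@ variables with mean $V_L$. By the strong law of large numbers, almost every $\omega$ satisfies
\begin{equation}\label{eq:lln}
\lim_{J\to\infty}\frac{v_0+\dots+v_{J-1}}J=V_L\qquad\text{for every }L\geq1.
\end{equation}
Fix such an $\omega$ and any $\lambda\in\bR$. For large $N$, apply Lemma~\ref{lem:blocks} with $\ve=\lambda N^{-\frac12}$ and $J=\lfloor N/L\rfloor$. As $N\to\infty$ with $L$ fixed,
\[
J\ve^2\to\frac{\lambda^2}L,\qquad J|\ve|^3\to0,\qquad\|e^{i\ve S_N}-e^{i\ve S_{JL}}\|_\infty\leq|\ve|L\|f\|_\infty\to0.
\]
Together with \eqref{eq:lln}, this gives
\[
\limsup_{N\to\infty}\Bigl|\Leb\bigl(e^{i\lambda N^{-1/2}S_N}\bigr)-e^{-\frac12\lambda^2V_L/L}\Bigr|\leq\frac{C\lambda^2}L.
\]
Now let $L\to\infty$. Since $V_L/L\to\Var_\wp$ by Lemma~\ref{lem:variance}, we obtain
\[
\lim_{N\to\infty}\Leb\bigl(e^{i\lambda N^{-1/2}S_N}\bigr)=e^{-\frac12\lambda^2\Var_\wp}\qquad\text{for all }\lambda\in\bR,
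\]
and L\'evy's continuity theorem yields (a). With Lemmas~\ref{lem:variance} and~\ref{lem:coboundary}, the proof of Theorem~\ref{thm:main} is complete. \qed

\medskip
The only property of $\omega$ that we have used is \eqref{eq:lln}. It holds for every $\wp$-normal sequence, because $v_j$ is a function of the $j$th block of $\omega$. This proves Remark~\ref{rem:normal}.

\begin{thebibliography}{99}

\bibitem{Au} M. Auer, \emph{Quenched limit theorems via mixing of all orders for random dynamical systems}, arXiv:2605.30964 (2026).

\bibitem{ALS} A. Ayyer, C. Liverani and M. Stenlund, \emph{Quenched CLT for random toral automorphism}, Discrete Contin. Dyn. Syst. \textbf{24} (2009), 331--348; arXiv:0711.3818.

\bibitem{AS} A. Ayyer and M. Stenlund, \emph{Exponential decay of correlations for randomly chosen hyperbolic toral automorphisms}, Chaos \textbf{17} (2007), 043116; arXiv:0704.1495.

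\bibitem{Ba} V. I. Bakhtin, \emph{Random processes generated by a hyperbolic sequence of mappings. I, II}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995), 247--279 and 617--627.

\bibitem{BDLR} J.-M. Bardet, P. Doukhan, G. Lang and N. Ragache, \emph{Dependent Lindeberg central limit theorem and some applications}, ESAIM Probab. Stat. \textbf{12} (2008), 154--172.

\bibitem{BG} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for group actions which are exponentially mixing of all orders}, J. Anal. Math. \textbf{141} (2020), 457--482.

\bibitem{CLR1} J.-P. Conze, S. Le Borgne and M. Roger, \emph{Central limit theorem for products of toral automorphisms}, arXiv:1006.4051 (2010).

\bibitem{CLR2} J.-P. Conze, S. Le Borgne and M. Roger, \emph{Central limit theorem for stationary products of toral automorphisms}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 1597--1626.

\bibitem{DL} M. F. Demers and C. Liverani, \emph{Central limit theorem for sequential dynamical systems}, arXiv:2502.07765 (2025).

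\bibitem{DFGV} D. Dragi\v{c}evi\'c, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, \emph{A spectral approach for quenched limit theorems for random hyperbolic dynamical systems}, Trans. Amer. Math. Soc. \textbf{373} (2020), 629--664.

\bibitem{GL} M. I. Gordin and B. A. Lif\v{s}ic, \emph{The central limit theorem for stationary Markov processes}, Soviet Math. Dokl. \textbf{19} (1978), 392--394.

\bibitem{He} O. Hella, \emph{Central limit theorems with a rate of convergence for sequences of transformations}, arXiv:1811.06062 (2018).

\bibitem{HS} O. Hella and M. Stenlund, \emph{Quenched normal approximation for random sequences of transformations}, arXiv:1810.10760 (2018).

\bibitem{LP} S. Le Borgne and F. P\`ene, \emph{Vitesse dans le th\'eor\`eme limite central pour certains syst\`emes dynamiques quasi-hyperboliques}, Bull. Soc. Math. France \textbf{133} (2005), 395--417.

\bibitem{Li} A. N. Liv\v{s}ic, \emph{Cohomology of dynamical systems}, Math. USSR Izv. \textbf{6} (1972), 1278--1301.

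\bibitem{Ne} C. M. Newman, \emph{Normal fluctuations and the FKG inequalities}, Comm. Math. Phys. \textbf{74} (1980), 119--128.

\bibitem{Ve} W. A. Veech, \emph{Periodic points and invariant pseudomeasures for toral endomorphisms}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 449--473.

\end{thebibliography}

\end{document}
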